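\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\Gl}{\lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Skein relations for Milnor invariants with repeated indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polyak's skein relation applies to Milnor's $\mu$-invariants with distinct indices, and to crossings on the distinguished component. We prove a relation which holds for all $\mu$-invariants and all crossings. It expresses the jump as a universal integer polynomial in shorter invariants of one tangle, obtained by adding a smoothed arc to the link. We find the optimal bound on how often the index of this arc must be repeated. For string links we also give the relation the form of an explicit differential equation. Finally, we show that no relation of Conway or Kauffman type holds for all $\mu$-invariants.
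\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}
Milnor's invariants $\mu_{i_1\dots i_r,j}$ \cite{Mi,Mi2} are the coefficients of the Magnus expansion of the $j$-th longitude of a link. For string links they are well-defined integers \cite{Le,HL}. Those with distinct indices classify string links up to link-homotopy \cite{HL}. Those with repeated indices see more: $\mu_{112,2}$ already detects the Whitehead link.

A skein relation for the invariants with distinct indices was found by Polyak \cite{P}. If a crossing between the strings $L_j$ and $L_{i_k}$ is switched, then
\begin{equation}\label{polyak}
\mu_{i_1\dots i_r,j}(L_+)-\mu_{i_1\dots i_r,j}(L_-)
=\mu_{i_1\dots i_{k-1}}(l_\infty)\,\mu_{i_{k+1}\dots i_r}(l_0).
\end{equation}
Here $l_\infty$ and $l_0$ are arcs obtained by splitting the crossing. They are ``loose'', meaning that only their homotopy classes in the complement of the remaining strings matter. Kravchenko and Polyak \cite{KP} carried \eqref{polyak} over to classical and virtual tangles and used it to obtain Gauss diagram formulas.

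Relation \eqref{polyak} has two restrictions: the indices must be distinct, and the crossing must lie on $L_j$. Repeated indices can be traded for parallel copies of strings \cite{Mi2}, but one crossing then turns into many, and one has to pass through partly switched cables. There are crossing change formulas for particular invariants of low degree, such as the Sato--Levine invariant; see \cite{KL} and, for recent related work, \cite{Me}. The effect of twisting on the first non-vanishing invariants of closed links is studied in \cite{Z}.

A crossing change is also a surgery. Kuno and Massuyeau \cite{KM} showed that, up to a certain finite order, surgery on a knot in a thickened surface acts as a generalized Dehn twist in the sense of \cite{KK,MT}. Tsuji \cite{Ts} refined their formula, by computing the action of a homology cylinder from a Heegaard-type decomposition.

\subsection{Brief statement of results}
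We remove both restrictions in \eqref{polyak}. Consider any crossing of a tangle, between strings $L_a$ and $L_b$, where $a=b$ is allowed. We treat $l_\infty$ as an additional string, with its own index $\infty$, and put $T=L_-\cup l_\infty$.

Theorem \ref{main} obtains all longitudes of $L_+$ from those of $T$ by an explicit substitution. Let $r_a$ and $r_b$ count the occurrences of $a$ and $b$ among $i_1,\dots,i_r,j$, and put
\begin{equation}\label{omega}
\omega=\min(r_a,r_b)\ \text{ if } a\ne b,\qquad
\omega=\lfloor r_a/2\rfloor\ \text{ if } a=b .
\end{equation}
Then the jump of $\mu_{i_1\dots i_r,j}$ is a universal integer polynomial in shorter invariants of $T$ in which $\infty$ occurs at most $\omega$ times (Corollary \ref{poly}). Relation \eqref{polyak} is a special case with $\omega=1$.

For string links, Theorem \ref{flow} gives a second exact relation. As in \eqref{polyak}, it uses $l_\infty$ only as a loose curve. It is a differential equation in the number of full twists inserted at the crossing. It yields a closed formula for the jump of the link-homotopy invariants at every crossing, and a closed formula for self-crossings with $r_a=2$ (Corollary \ref{first}).

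One might hope for a relation which uses only $L_-$ and a few smoothings. In Section \ref{sharp} we show that there is none. No finite set of rational tangles, substituted for the crossing, gives enough data to determine all invariants of $L_+$. We also show that the bound $\omega$ is optimal for all multiplicities $r_a,r_b$.

The iteration which we use to solve the Wirtinger relations is Milnor's \cite{Mi2}. Similar substitutions appear in Bar-Natan's calculus of balloons and hoops \cite{BN}. The expression $\frac12(\log z)^2$ in Theorem \ref{flow} comes from \cite{KK,MT}, and the examples in Section \ref{sharp} use Brunnian insertions in the spirit of \cite{Co,Ha}.

\section{Preliminaries}

\subsection{Tangles and colorings}
A \emph{tangle} $L=L_1\cup\dots\cup L_n$ is an ordered family of disjoint oriented arcs, called strings, properly embedded in $D^2\times[0,1]$. It is a \emph{string link} if $L_i$ runs from the $i$-th marked point of the top to the $i$-th marked point of the bottom, the points being numbered from left to right. The \emph{writhe} of a string in a diagram is the sum of the signs of its self-crossings.

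Let $R$ be a ring which is complete with respect to the powers of an ideal $\m$. A \emph{coloring} of a diagram assigns elements of $1+\m$ to its arcs, subject to the Wirtinger rule: when a string of color $p$ passes under an arc of color $q$ at a crossing of sign $\varepsilon$, its color becomes $q^{-\varepsilon}pq^{\varepsilon}$. Thus a coloring is a homomorphism from the tangle group to $1+\m$.

The \emph{holonomy} $h$ of a piece of a string is the product of the factors $q^\varepsilon$ met along it, written from left to right. Along this piece the color changes from $p$ to $h^{-1}ph$.

For two strands pointing down, a positive crossing takes the pair of colors $(p,q)$ to $(q,q^{-1}pq)$, and a negative one takes it to $(pqp^{-1},p)$. Read the colors along a horizontal line from left to right, inverting those of upward strands. Their product does not change when the line moves past a crossing, a maximum or a minimum.

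\begin{lem}\label{color}
Any choice of colors for the initial arcs of the strings extends to a unique coloring.
\end{lem}

\begin{proof}
Given tentative colors, recolor each arc by $h^{-1}ph$. Here $p$ is the prescribed initial color of its string, and $h$ is the tentative holonomy up to that arc. The required colorings are the fixed points of this operation. Since $h^{-1}ph=1+h^{-1}(p-1)h$, assignments which agree modulo $\m^k$ are taken to assignments which agree modulo $\m^{k+1}$. So there is exactly one fixed point.
\end{proof}

The proof still works if the diagram contains a box whose holonomies are prescribed power series in the incoming colors.

\subsection{Milnor's $\mu$-invariants}
Let $A$ be the ring of integer power series in non-commuting variables $X_1,\dots,X_n$. Let $\m$ be the ideal of series without constant term, and put $x_i=1+X_i$. The \emph{canonical coloring} has initial colors $x_1,\dots,x_n$. The \emph{longitude} $\Gl_j(L)$ is the holonomy of $L_j$ in this coloring, multiplied on the left by $x_j^{-w_j}$, where $w_j$ is the writhe of $L_j$. It is an isotopy invariant, and its coefficients are Milnor's invariants:
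$$\Gl_j(L)=1+\sum_I\mu_{I,j}(L)X_I,\qquad I=i_1\dots i_r,\quad X_I=X_{i_1}\cdots X_{i_r}.$$

We write $\Gl_j(L)(p_1,\dots,p_n)$ for the result of the substitution $X_i\mapsto p_i-1$. If $w_j=0$, Lemma \ref{color} shows that this is the holonomy of $L_j$ in the coloring with initial colors $p_1,\dots,p_n$.

Setting $X_i=0$ amounts to deleting $L_i$ from all other longitudes. The expansion $\theta(l)=1+\sum\mu_I(l)X_I$ of a loose arc $l$ is the longitude of $l$ in $L\cup l$, with the variable of $l$ set to zero.

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, which we order coordinatewise. The \emph{multidegree} of $X_I$ is $e_{i_1}+\dots+e_{i_r}$. The \emph{weight} of $\mu_{I,j}$ is this multidegree plus $e_j$, and its \emph{length} is $r+1$. Denote by $J(d)$ the ideal of series all of whose monomials have multidegree $\ge d$.

\subsection{Cyclic derivatives}
The cyclic derivative of a monomial $M$ is
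$$\partial_iM=\sum_{M=M'X_iM''}M''M'.$$
We extend it to series by linearity and continuity. It vanishes on commutators $[P,Q]=PQ-QP$, so it takes the same value on conjugate series.

Let $V$ be one more letter, let $f\in 1+\m$, and let $F$ be a power series in one variable centered at $1$. Then
\begin{equation}\label{cyc}
\sum_{i}[X_i,\partial_i(Vf)]=[f,V],\qquad
\partial_iF(f)=\partial_i(Vf)\big|_{V=F'(f)} .
\end{equation}
The first sum telescopes for each monomial of $f$. The second identity is immediate for $F(f)=(f-1)^k$.

\section{Skein relations for all $\mu$-invariants}

\subsection{Main Theorem}\label{setup}
Let $L_-$ be a tangle diagram with a negative crossing $d$, and let $L_+$ be obtained by switching $d$. Draw both strands at $d$ pointing down. Directly above or directly below $d$, choose a small \emph{box} containing two parallel strands. Let the left strand belong to $L_a$ and the right one to $L_b$. If $a=b$, choose the position of the box so that the string visits the left strand first.

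Denote by $L^t$ the result of inserting $t\in\Z$ positive full twists in the box. Thus $L^0=L_-$, and $L^1$ is isotopic to $L_+$.

The arc $l_\infty$ starts next to the initial point of $L_a$ and runs parallel to $L_a$ as far as the box. It turns around in the gap between the two strands, and runs back parallel to $L_b$ to the initial point of $L_b$. Each half of $l_\infty$ keeps to the side facing the gap, and passes over or under exactly as the string which it follows. Put
$$T=L_-\cup l_\infty .$$
The new string has index $\infty$ and variable $Y$, which we list last.

We assume that all strings of $T$ have writhe zero. This can always be arranged: kinks on the right strand just before the box adjust the writhe of $l_\infty$, and then kinks at the ends of the strings adjust the others.

Let $\delta_{ij}$ be the Kronecker symbol and put $\ell_j=\delta_{ja}+\delta_{jb}$. For $t\in\Z$ and $g\in1+\m$ define
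\begin{equation}\label{subst}
\begin{aligned}
z&=x_a\,g\,x_b\,g^{-1}, &\qquad
k_j&=(g^{-1}z^tg)^{\delta_{jb}}\,(z^t)^{\delta_{ja}},\\
y&=z^{-t}x_a^{-1}z^tx_a, &
\xi_j&=k_j^{-1}x_jk_j .
\end{aligned}
\end{equation}
In particular, $k_j=1$ and $\xi_j=x_j$ for $j\ne a,b$.

\begin{thm}\label{main}
For every $t\in\Z$ the equation
\begin{equation}\label{fix}
g=\Gl_\infty(T)(\xi_1,\dots,\xi_n,y)\cdot z^{-t\delta_{ab}}
\end{equation}
has a unique solution $g\in1+\m$, and iteration from $g=1$ converges to it. For this solution and every $j$,
\begin{equation}\label{skein}
\Gl_j(L^t)=x_j^{-t\ell_j^2}\;k_j\;\Gl_j(T)(\xi_1,\dots,\xi_n,y).
\end{equation}
\end{thm}

The case $t=1$ is the skein relation. In terms of individual invariants it reads as follows.

\begin{cor}\label{poly}
For any $I$ and $j$, the jump $\mu_{I,j}(L_+)-\mu_{I,j}(L_-)$ is given by an integer polynomial, depending only on $n,a,b,I,j$, in Milnor invariants of $T$. Each of these invariants is shorter than $\mu_{I,j}$ and contains the index $\infty$ at most $\omega$ times, where $\omega$ is defined by \eqref{omega}. If $\omega=0$, then $\mu_{I,j}(L^t)$ does not depend on $t$.
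\end{cor}

If $L_j$ passes over all other strings, then $\Gl_j(L)=1$. By induction on the length, this normalization and the skein relation determine all $\mu$-invariants of all tangles.

\begin{ex}
Take $t=1$ and $j=a\ne b$, and set $X_a=0$. Then $z=gx_bg^{-1}$, $y=1$ and $\xi_i=x_i$, so that $g=\theta(l_\infty)$. Since $\Gl_a(L_-)=\theta(l_\infty)\theta(l_0)$, formula \eqref{skein} becomes
$$\Gl_a(L_+)-\Gl_a(L_-)=gX_bg^{-1}\Gl_a(L_-)=\theta(l_\infty)\,X_b\,\theta(l_0).$$
The coefficients of monomials with distinct letters give Polyak's relation \eqref{polyak}.
\end{ex}

\begin{ex}
Let $L_-$ be the trivial $2$-string link, with the box between its two straight strings. All longitudes of $T$ equal $1$. Hence $g=1$ and $\Gl_j(L^t)=x_j^{-t}(x_1x_2)^t$, as expected for $t$ full twists.
\end{ex}

\subsection{The proof of Theorem \ref{main}}
In the diagram of $L^t$, add $|t|$ kinks with the sign of $t$ to each strand of the box. The writhe of $L_j$ is then $t\ell_j^2$.

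\begin{lem}\label{box}
If the colors entering the box are $(p,q)$ and $c=pq$, then both strands have holonomy $c^t$ through the box. The outgoing colors are $p'=c^{-t}pc^t$ and $q'=c^{-t}qc^t$, and $p'q'=pq$.
\end{lem}

\begin{proof}
For a positive kink followed by a positive full twist, the two holonomies are $p\cdot q$ and $q\cdot q^{-1}pq$. For a negative kink followed by a negative full twist, they are $p^{-1}\cdot pq^{-1}p^{-1}$ and $q^{-1}\cdot p^{-1}$. The product $c$ is preserved, so the claim follows by induction on $|t|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $z=x_a(1+gX_bg^{-1})$, changing $g$ modulo $\m^k$ changes $z$, $y$ and all $\xi_j$ only modulo $\m^{k+1}$. So \eqref{fix} has a unique solution, which is found by iteration. We identify this solution by turning the canonical coloring of $L^t$ into a coloring of $T$.

Let $u$ and $v$ be the holonomies in $L^t$ from the initial points of $L_a$ and $L_b$ to the left and right entrances of the box. Put $g=uv^{-1}$ and define $z,y,k_j,\xi_j$ by \eqref{subst}. Since $p=u^{-1}x_au$ and $q=v^{-1}x_bv$, we have
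\begin{equation}\label{conj}
ucu^{-1}=z,\qquad vcv^{-1}=g^{-1}zg .
\end{equation}

For a point $P$ of $L_j$ outside the box, let $h(P)$ be the holonomy from the initial point to $P$, with the factors $c^t$ omitted. Write the full holonomy as $\kappa(P)h(P)$. By \eqref{conj}, $\kappa$ is multiplied on the left by $z^t$ on passing the left strand of the box, and by $g^{-1}z^tg$ on passing the right strand. It is constant elsewhere. So $\kappa=k_j$ at the end of $L_j$. The color at $P$ is
$$h(P)^{-1}x(P)h(P),\qquad\text{where } x(P)=\kappa(P)^{-1}x_j\kappa(P).$$

The function $h$ has the same value at both ends of a strand of the box. Its value on the left strand is $h_{\rm l}=u$, and on the right strand it is $h_{\rm r}=z^{-t\delta_{ab}}v$. Put
$$G=h_{\rm l}h_{\rm r}^{-1}=gz^{t\delta_{ab}},\qquad y'=G^{-1}yG,\qquad \eta=(p')^{-1}p .$$
By Lemma \ref{box} and \eqref{conj},
\begin{equation}\label{eta}
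\eta=h_{\rm l}^{-1}yh_{\rm l}=h_{\rm r}^{-1}y'h_{\rm r},\qquad p=p'\eta,\qquad q=\eta^{-1}q'.
\end{equation}
Follow $L_j$ backwards from its end, where $x(P)=\xi_j$. By \eqref{eta}, $x(P)$ is multiplied on the left by $(y')^{-1}$ at the right strand of the box, and on the right by $y$ at the left strand. Therefore
\begin{equation}\label{bundle}
x(P)=(y')^{-\nu'}\,\xi_j\,y^{\nu}.
\end{equation}
Here $\nu=1$ if the outgoing half of $l_\infty$ runs next to $P$, and $\nu'=1$ if the returning half does. Otherwise these exponents are $0$.

Now color $T$. Near $P$, give $L_j$ the color $h^{-1}\xi_jh$, where $h=h(P)$. Give the outgoing and returning halves of $l_\infty$, where present, the colors $h^{-1}yh$ and $h^{-1}y'h$.

When $L_j$ points down, the returning half lies on its left and points up, while the outgoing half lies on its right and points down. So by \eqref{bundle}, passing under this bundle of one, two or three strands contributes the same holonomy as passing under $L^t$ at $P$. This is exactly the factor by which $h$ changes along the undercrossing bundle. Hence the Wirtinger rule holds at all crossings of $T$, once the short arcs inside a crossing of two bundles are colored by that rule. By \eqref{eta}, the colors of the two halves of $l_\infty$ agree at its turning point.

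We have constructed a coloring of $T$ with initial colors $\xi_1,\dots,\xi_n,y$. The holonomy of $l_\infty$ in it is $h_{\rm l}h_{\rm r}^{-1}=G$, which proves \eqref{fix}. The holonomy of $L_j$ in it is the final value of $h$. Multiplying this by $k_j$ gives the holonomy of $L_j$ in $L^t$, and correcting for the writhe $t\ell_j^2$ gives \eqref{skein}.
\end{proof}

Only the Wirtinger rule was used, so the theorem holds for virtual tangles as well. The proof also shows that the solution of \eqref{fix} is the expansion of the loose arc $l_\infty$ in the complement of $L^t$. We denote it by $g_t$.

\begin{proof}[Proof of Corollary \ref{poly}]
Put $e=e_a+e_b$. Then $\omega$ is the largest integer such that the weight of $\mu_{I,j}$ is at least $\omega e$. For any $g$, formulas \eqref{subst} give
\begin{equation}\label{small}
x_j^{-t\ell_j^2}k_j-1\in \m\cap J(e-e_j),\qquad \xi_j-x_j\in J(e),\qquad y-1\in J(e).
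\end{equation}
Indeed, the first expression is zero unless $j\in\{a,b\}$. It vanishes at $X_b=0$ if $j=a$, and at $X_a=0$ if $j=b$. The second inclusion follows from the first. For the third, $z^t$ commutes with $x_a$ modulo $J(e)$, because $z\equiv x_a$ modulo $J(e_b)$.

Since $\Gl_j(T)(x_1,\dots,x_n,1)=\Gl_j(L_-)$, we get $\Gl_j(L^t)\equiv\Gl_j(L_-)$ modulo $J(e-e_j)$. This settles the case $\omega=0$.

Now regard the coefficients of the longitudes of $T$ as indeterminates. Iterating \eqref{fix} expresses each coefficient of \eqref{skein} as an integer polynomial in them. By \eqref{small}, the degree $r$ part of $\Gl_j(L^t)-\Gl_j(L_-)$ involves only terms of $\Gl_j(T)$ and of $g$ of degree less than $r$. The latter involve only terms of $\Gl_\infty(T)$ of degree less than $r$. This proves the claim about the length.

Finally, let $\omega\ge1$. Delete from $\Gl_1(T),\dots,\Gl_n(T)$ all monomials with more than $\omega$ letters $Y$, and from $\Gl_\infty(T)$ all monomials with at least $\omega$ letters $Y$. As $y-1\in J(e)$, equation \eqref{fix} is unchanged modulo $J(\omega e)$, and so is its solution $g$. We have
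$$z=x_a(1+gX_bg^{-1}),\qquad g^{-1}zg=(1+g^{-1}X_ag)x_b .$$
Hence $k_j$ is unchanged modulo $J((\omega+1)e-e_j)$, while $y$ and all $\xi_i$ are unchanged modulo $J((\omega+1)e)$. So the right side of \eqref{skein} is unchanged modulo $J((\omega+1)e-e_j)$. The monomial $X_I$ does not lie in this ideal, so its coefficient is unchanged.
\end{proof}

\section{A relation with a loose component}

\subsection{The differential relation}
Formula \eqref{skein} involves the way in which $L_j$ links $l_\infty$. For string links this can be replaced by the expansion of $l_\infty$ itself. In this section $L_-$ is a string link, and series have coefficients in $\Q[t]$.

For a series $W$ put
\begin{equation}\label{tau}
\tau_j(W)=(\partial_jW)\,x_j-\sum_{k>j}[X_k,\partial_kW].
\end{equation}
Let $D_W$ be the continuous derivation with $D_Wx_j=[x_j,\tau_j(W)]$. With $g_t$ as above, define
$$z_t=x_a\,g_t\,x_b\,g_t^{-1},\qquad
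W_t=\tfrac12(\log z_t)^2-\tfrac12\sum_j\ell_j^2(\log x_j)^2 .$$

\begin{thm}\label{flow}
The coefficients of $g_t$ and of $\Gl_j(L^t)$ are polynomials in $t$, and
\begin{equation}\label{ode}
\frac{d}{dt}\Gl_j(L^t)=\tau_j(W_t)\,\Gl_j(L^t)+D_{W_t}\Gl_j(L^t).
\end{equation}
Thus $\Gl_j(L_+)-\Gl_j(L_-)$ is the integral of the right side over $0\le t\le1$.
\end{thm}

Freezing $z_t$ at $t=0$ would give the flow of a generalized Dehn twist, which is the approximation to a surgery studied in \cite{KM}. Letting $z_t$ vary makes the formula exact in all degrees. For the smallest multiplicities no integration is needed.

\begin{cor}\label{first}
Suppose that either $a\ne b$ and $r_a=r_b=1$, or $a=b$ and $r_a=2$. The other indices are arbitrary. Let $g$ be the expansion of $l_\infty$ in the complement of $L_-$, with $X_a=X_b=0$, and put
$$W=X_a\,g\,X_b\,g^{-1}-\delta_{ab}X_a^2 .$$
Then $\mu_{I,j}(L_+)-\mu_{I,j}(L_-)$ is the coefficient of $X_I$ in $\tau_j(W)\Gl_j(L_-)+D_W\Gl_j(L_-)$.
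\end{cor}

\begin{ex}
Let $n=3$, $a=1$, $b=2$ and $m=\mu_3(l_\infty)$. Then $W=X_1X_2+mX_1[X_3,X_2]+\cdots$, and
$$\mu_{12,3}(L_+)-\mu_{12,3}(L_-)=\mu_{1,3}(L_-)-\mu_{2,3}(L_-)-m .$$
This crossing does not lie on $L_3$, so it is not covered by \eqref{polyak}.
\end{ex}

\begin{ex}
Let $n=2$ and $a=b=1$. Then $g=x_2^m$, where $\pm m$ is the linking number of $L_2$ with the closed lobe cut off by the crossing. Modulo commutators, $W=m^2(X_1^2X_2^2-X_1X_2X_1X_2)+\cdots$. Hence
$$\mu_{112,2}(L_+)-\mu_{112,2}(L_-)=m^2 .$$
When $L_1$ and $L_2$ have linking number zero, this is, up to sign convention, the known formula for the Sato--Levine invariant (see \cite{KL}).
\end{ex}

\subsection{The proof of Theorem \ref{flow}}
Let $\mathcal M$ be the space of series in $X_1,\dots,X_n,V$ whose monomials contain $V$ exactly once. We make $A\oplus\mathcal M$ a ring by declaring $\mathcal M^2=0$. For $\tau=(\tau_1,\dots,\tau_n)\in\mathcal M^n$, let $D_\tau\colon A\to\mathcal M$ be the continuous derivation with $D_\tau x_j=[x_j,\tau_j]$. Put $\zeta=x_1\cdots x_n$.

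\begin{lem}\label{solve}
For $f\in1+\m$, the equation $D_\tau\zeta=[f,V]\,\zeta$ has exactly one solution. It is $\tau_j=\tau_j(Vf)$, given by \eqref{tau}.
\end{lem}

\begin{proof}
Put $s_j=\sum_{k>j}[X_k,\partial_k(Vf)]$. For the proposed $\tau_j$ we have $[x_j,\tau_j]=s_{j-1}x_j-x_js_j$. So $D_\tau\zeta$ telescopes to $s_0\zeta-\zeta s_n=s_0\zeta$, and $s_0=[f,V]$ by \eqref{cyc}.

For uniqueness, suppose that $D_\tau\zeta=0$ and $\tau\neq0$. The part $\tau^0$ of $\tau$ of lowest degree satisfies $\sum_j[X_j,\tau^0_j]=0$. Among the monomials of all $\tau_j^0$ choose one, say $M$ in $\tau^0_i$, with the most letters before $V$. Then $X_iM$ cannot cancel in this sum, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
Let $t$ be a variable, and prescribe the holonomy $c^t=\exp(t\log c)$ for both strands of the box. Lemma \ref{color} gives a coloring over $\Q[t]$ with initial colors $x_j$. By Lemma \ref{box} it specializes to the canonical coloring of $L^t$ for each integer $t$. This proves that the coefficients are polynomials.

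Let $H_j$ be the holonomy of $L_j$ in this coloring. The box preserves the product of the colors along a horizontal line, so
\begin{equation}\label{bdry}
\textstyle\prod_jH_j^{-1}x_jH_j=\zeta .
\end{equation}
Arrange that nothing else happens in the horizontal strip containing the box. Let $w$ be the product of the colors to the left of the box in this strip. Put $f=wcw^{-1}$ and $V'=w^{-1}Vfw\in\mathcal M$.

Next color the diagram over $A\oplus\mathcal M$, with the same initial colors but with a perturbed box. Its holonomy is now $\tilde c^{\,t}(1+V')$, where $\tilde c$ is the product of the new incoming colors. The holonomy of $L_j$ becomes $H_j+H_j'$ with $H'_j\in\mathcal M$. The product along a horizontal line equals $\zeta$ above the box. Below the box it equals
$$\zeta+w[c,V']c^{-1}w^{-1}\zeta=\zeta+[f,V]\,\zeta .$$

There is a unique $\tau\in\mathcal M^n$ such that
\begin{equation}\label{lin}
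H_j'=\tau_jH_j+D_\tau H_j\qquad\text{for all } j .
\end{equation}
Indeed, $D_\tau H_j$ has higher order than $\tau$, so these equations can be solved degree by degree. The map $\psi=\mathrm{id}+D_\tau$ is a ring homomorphism, and it satisfies
$$\psi(x_j)=(1+\tau_j)^{-1}x_j(1+\tau_j),\qquad H_j+H_j'=(1+\tau_j)\psi(H_j).$$
So the new color at the bottom of $L_j$ is $\psi(H_j^{-1}x_jH_j)$. By \eqref{bdry}, the product of these colors is $\psi(\zeta)$. Hence $D_\tau\zeta=[f,V]\zeta$, and Lemma \ref{solve} gives $\tau_j=\tau_j(Vf)$.

Now substitute $V=\epsilon f^{-1}\log f$, where $\epsilon$ is central and $\epsilon^2=0$. Then $V'=\epsilon\log c$, and the holonomy of the box becomes $\tilde c^{\,t+\epsilon}$. By uniqueness of colorings, $H_j'$ becomes $\epsilon\,dH_j/dt$. By \eqref{cyc}, $\partial_i(Vf)$ becomes $\epsilon\,\partial_i\bigl(\frac12(\log f)^2\bigr)$. Moreover, $f$ is conjugate to $z_t$ by \eqref{conj}. Thus \eqref{lin} turns into
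$$dH_j/dt=\tau_j(U)H_j+D_UH_j,\qquad U=\tfrac12(\log z_t)^2 .$$

It remains to pass to $\Gl_j(L^t)=x_j^{-t\ell_j^2}H_j$. The operator $H\mapsto\tau_j(U)H+D_UH$ commutes with left multiplication by powers of $x_j$, because $D_Ux_j^s=[x_j^s,\tau_j(U)]$. Differentiating the factor $x_j^{-t\ell_j^2}$ adds the term $-\ell_j^2(\log x_j)\Gl_j(L^t)$. On the other hand, $\tau_j(W_t)=\tau_j(U)-\ell_j^2\log x_j$ and $D_{W_t}=D_U$. This proves \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{first}]
Call the indices $a$ and $b$ \emph{marked}. The invariant $\mu_{I,j}$ has exactly two marked indices, counted with multiplicity. We have
$$\log z_t=\log x_a+g_t(\log x_b)g_t^{-1}+(\text{terms with at least two marked letters}).$$
The value of $g_t$ at $X_a=X_b=0$ is $g$ for all $t$, since then $c=1$. Therefore $W_t\equiv W$ modulo commutators and monomials with at least three marked letters. Every monomial of $W$ has exactly two marked letters.

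Consider a monomial of $W_t$ of multidegree $d$ and an invariant of $L^t$ of weight $d'$. By \eqref{tau}, their contribution to the right side of \eqref{ode} affects only invariants of weight at least $d+d'-e_i$, for some $i$ with $e_i\le d'$. So in the equation for $\mu_{I,j}$ we may replace $W_t$ by $W$, and only invariants of $L^t$ with at most one marked index occur on the right. These have $\omega=0$ and are independent of $t$ by Corollary \ref{poly}. The right side is thus constant, and integration gives the claim.
\end{proof}

\section{Optimality}\label{sharp}

\subsection{What a skein relation must involve}
We first show that Corollary \ref{poly} would be false with $\omega-1$ in place of $\omega$, even if arbitrary functions of invariants of any length were allowed.

\begin{thm}\label{opt}
Let $(a,b)=(1,2)$ and $r_a,r_b\ge1$, or let $a=b=1$ and $r_a\ge2$. Define $\omega$ by \eqref{omega}. There are two $4$-string links $L_-$ and $L'_-$, each with a marked negative crossing between the strings $a$ and $b$, such that:
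\begin{enumerate}
\item the tangles $T$ and $T'$ agree in all Milnor invariants in which $\infty$ occurs fewer than $\omega$ times;
\item $\mu_{I,4}(L_+)\ne\mu_{I,4}(L'_+)$ for some $I$ in which $a$ and $b$ occur $r_a$ and $r_b$ times.
\end{enumerate}
\end{thm}

This concerns each pair of multiplicities. A particular invariant with these multiplicities may need fewer repetitions.

Next we rule out relations of the traditional kind. For a diagram $L$ with a marked crossing and a rational tangle $S$, let $L(S)$ be the result of replacing the crossing by $S$.

\begin{thm}\label{none}
Let $\mathcal S$ be a finite set of rational tangles which does not contain the positive crossing. There are $4$-string links $L$ and $L'$, each with a marked positive crossing, whose Milnor invariants are not all equal, while for every $S\in\mathcal S$ all Milnor invariants of $L(S)$ and $L'(S)$ coincide.
\end{thm}

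Here $L(S)$ and $L'(S)$ have the same pattern of endpoints and no closed components. They may be ordered and oriented arbitrarily, in the same way. Taking for $\mathcal S$ the negative crossing and the two smoothings excludes all relations of Conway or Kauffman type, linear or not. The finiteness of $\mathcal S$ is essential, since each $\mu_{I,j}(L^t)$ is a polynomial in $t$ and so is determined by its values at $t\le0$.

\subsection{The proofs of Theorems \ref{opt} and \ref{none}}
For $N\ge2$ let $\beta$ be the following pure braid on $N+1$ strings. The first $N$ strings are vertical, and the last one runs around them along the left-normed group commutator of their meridians. All linking numbers of $\beta$ vanish, so inserting $\beta$ in a diagram does not change any writhe. We use two properties of $\beta$.

\begin{itemize}
\item[(B1)] Every monomial of $\Gl_s(\beta)-1$ contains all the variables other than the $s$-th. This holds because $\beta$ becomes trivial when any string is deleted.
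\item[(B2)] If the incoming colors are $p_1,\dots,p_N,1$, then the last string has as its holonomy the left-normed group commutator of $p_1,\dots,p_N$. By (B1), the other strings have holonomy $1$.
\end{itemize}

If $p_s-1$ has lowest term $\rho_s$, then the commutator in (B2), minus $1$, has lowest term $[\dots[\rho_1,\rho_2],\dots,\rho_N]$, provided that this bracket is nonzero. It is nonzero if $\rho_1=\pm X_3$ and the other $\rho_s$ do not involve $X_3$. Indeed, its monomials which start with $X_3$ then add up to $\rho_1\rho_2\cdots\rho_N$.

\begin{lem}\label{real}
Let $L$ be a string link diagram, and let $\gamma$ be an extra string. Suppose that $\gamma$ starts immediately to the right of the initial point of $L_a$, that it ends immediately to the left of the initial point of $L_b$, and that all writhes are zero. Then $L\cup\gamma$ is isotopic to the tangle $T$ of a negative crossing in some diagram of $L$.
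\end{lem}

\begin{proof}
Push a thin finger out of $L_b$, slightly below its initial point, backwards along $\gamma$ until it reaches the initial segment of $L_a$. If $a=b$, let it arrive above its own base. Bend the finger so that its outgoing strand runs downward immediately to the right of $L_a$, and put the box there. A second Reidemeister move creates a negative crossing just below the box. For this box $l_\infty$ follows the finger, so it is a copy of $\gamma$ with the same writhe. Retracting the finger gives back $L\cup\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
Let $T$ be the trivial $4$-string link together with an arc $\gamma$ as in Lemma \ref{real}. If $a\ne b$, let $\gamma$ have no crossings. If $a=b$, let $\gamma$ go once around $L_2$ and then pass in front of $L_1$. In both cases $\Gl_4(T)=1$. In the second case the linear part of $\Gl_\infty(T)$ is $\pm X_2$.

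Keeping all writhes zero, isotope $T$ so that some rectangle meets it in the following parallel downward strands, in this order:
\begin{itemize}
\item one strand of $L_3$, and then $\omega$ strands of $\gamma$;
\item $r_a-\omega$ strands of $L_a$ and $r_b-\omega$ strands of $L_b$ if $a\ne b$, or $r_a-2\omega$ strands of $L_a$ if $a=b$;
\item one strand of $L_4$.
\end{itemize}
Let $T'$ be obtained by inserting $\beta$ in this rectangle. By Lemma \ref{real}, $T$ and $T'$ come from marked crossings of string links $L_-$ and $L'_-$.

Let $K^s$ be the ideal of series whose monomials contain at least $s$ letters $Y$. In the canonical coloring of $T'$, all colors on $\gamma$ lie in $1+K^1$. By (B1), the holonomy through $\beta$ lies in $1+K^{\omega-1}$ for strands of $\gamma$, and in $1+K^\omega$ for the other strands. So $\beta$ changes no color modulo $K^\omega$. By Lemma \ref{color}, the canonical colorings of $T$ and $T'$ agree modulo $K^\omega$ outside the rectangle. Hence
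$$\Gl_i(T')\equiv\Gl_i(T)\bmod K^\omega\quad(i\le4),\qquad
\Gl_\infty(T')\equiv\Gl_\infty(T)\bmod K^{\omega-1}.$$
This is statement (1).

Now set $X_4=0$. By (B2), $\beta$ changes no color at all. Thus $\Gl_\infty(T')=\Gl_\infty(T)$, and $\Gl_4(T')$ is conjugate to the commutator of the colors of the first $N$ strands in the rectangle. Apply Theorem \ref{main} with $t=1$. It gives $\Gl_4(L_+)=1$. It also shows that $\Gl_4(L_+')$ is a commutator of conjugates of $x_3$, of $\omega$ copies of $y$, and of the appropriate numbers of copies of $\xi_a$ and $\xi_b$.

We have $y=\tilde x^{-1}x_a^{-1}\tilde xx_a$, where $\tilde x=gx_bg^{-1}$. If $a\ne b$, the lowest term of $y-1$ is $C=[X_2,X_1]$. If $a=b$, the linear part of $g$ is $\pm X_2-2X_1$ by \eqref{fix}, and the lowest term of $y-1$ is $C=\pm[[X_2,X_1],X_1]$. So the lowest term of $\Gl_4(L'_+)-1$ is the nonzero bracket
$$[\dots[[\dots[X_3,C],\dots,C],X_a],\dots].$$
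In all its monomials $a$ and $b$ occur $r_a$ and $r_b$ times. This is statement (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{none}]
We may assume that $\mathcal S$ is not empty. Let $L$ be the $4$-string braid with one positive full twist on the first two strings. Mark its upper crossing, and let $B$ be a small ball around it.

Recall that a rational tangle $S$ in $B$ has, up to isotopy, exactly one essential curve $\alpha_S$ on the punctured sphere $\partial B$ which bounds a disc in its complement, and that this curve determines $S$. In every coloring of $L(S)$ the curve $\alpha_S$ has color $1$.

For $S\in\mathcal S$, the curve $\alpha_S$ bounds no disc in $B\setminus L$. By Dehn's lemma it is nontrivial in $\pi_1(B\setminus L)$, which is free on the initial meridians of $L_1$ and $L_2$. The Magnus expansion of a free group is injective. So in the canonical coloring of $L$, the color of $\alpha_S$ is $1+\rho_S+\cdots$, where $\rho_S\ne0$ is a homogeneous polynomial in $X_1,X_2$.

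For each $S\in\mathcal S$ take \emph{two} loops in the complement of $L\cup B$ which are freely homotopic to $\alpha_S$. Crossing changes among these loops do not affect their homotopy classes. We may therefore assume that they form an unlink and bound disjoint discs, which miss $B$ and are transverse to $L$. Add a small meridian disc of $L_3$ at the beginning of this list and one of $L_4$ at the end.

By an isotopy fixing $B$, place the discs side by side in a horizontal plane. The strings pass through them in bundles. The total color of a bundle is conjugate to the color of the boundary of its disc, or to the inverse of that color. Let $L'$ be obtained by inserting $\beta$, with its strings replaced by these bundles. The holonomy of a strand through the insertion is the corresponding longitude of $\beta$, or its inverse, evaluated at the total colors of the bundles.

In the canonical coloring of $L(S)$, two of the bundles have total color $1$. By (B1), all holonomies through the insertion are then equal to $1$. So this coloring extends to the canonical coloring of $L'(S)$, and all longitudes of $L(S)$ and $L'(S)$ coincide.

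On the other hand, $\Gl_4(L)=1$. Set $X_4=0$ and apply (B2) to the canonical coloring of $L$. It follows that the lowest term of $\Gl_4(L')-1$ is, up to sign, the iterated bracket of $X_3$ with the polynomials $\rho_S$, each taken twice. This bracket is nonzero, so $\Gl_4(L')\ne\Gl_4(L)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} D. Bar-Natan, \emph{Balloons and hoops and their universal finite type invariant, BF theory, and an ultimate Alexander invariant}, arXiv:1308.1721.

\bibitem{Co} T. Cochran, \emph{Derivatives of links: Milnor's concordance invariants and Massey's products}, Mem. Amer. Math. Soc. 84 (1990), no. 427.

\bibitem{HL} N. Habegger, X.-S. Lin, \emph{The classification of links up to link-homotopy}, J. Amer. Math. Soc. 3 (1990), 389--419.

\bibitem{Ha} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. 4 (2000), 1--83.

\bibitem{KK} N. Kawazumi, Y. Kuno, \emph{The logarithms of Dehn twists}, Quantum Topol. 5 (2014), 347--423.

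\bibitem{KL} P. Kirk, C. Livingston, \emph{Vassiliev invariants of two component links and the Casson--Walker invariant}, Topology 36 (1997), 1333--1353.

\bibitem{KP} O. Kravchenko, M. Polyak, \emph{Diassociative algebras and Milnor's invariants for tangles}, arXiv:1011.0117.

\bibitem{KM} Y. Kuno, G. Massuyeau, \emph{Generalized Dehn twists on surfaces and homology cylinders}, arXiv:1902.02592.

\bibitem{Le} J. Levine, \emph{The $\bar\mu$-invariants of based links}, in: Differential topology (Siegen, 1987), Lecture Notes in Math. 1350, Springer (1988), 87--103.

\bibitem{MT} G. Massuyeau, V. Turaev, \emph{Fox pairings and generalized Dehn twists}, Ann. Inst. Fourier 63 (2013), 2403--2456.

\bibitem{Me} S. Melikhov, \emph{Satellites and invariants of links}, arXiv:2609.33309.

\bibitem{Mi} J. Milnor, \emph{Link groups}, Ann. of Math. 59 (1954), 177--195.

\bibitem{Mi2} J. Milnor, \emph{Isotopy of links}, in: Algebraic geometry and topology, Princeton Univ. Press (1957), 280--306.

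\bibitem{P} M. Polyak, \emph{Skein relations for Milnor's $\mu$-invariants}, Algebr. Geom. Topol. 5 (2005), 1471--1479.

\bibitem{Ts} S. Tsuji, \emph{The total Johnson homomorphism on the homology cylinder and the bracket-quantization HOMFLY-PT skein algebra}, arXiv:2010.03764.

\bibitem{Z} \emph{Zero surgeries on links}, arXiv:2612.08320.

\end{thebibliography}

\end{document}
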